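\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\VD}{\mathsf{VD}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\Times}{\mathcal{T}}
\newcommand{\Grid}{\mathcal{G}}

\title{Nearly Quadratic Levels of Curves and\\ Higher-Order Abstract Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ $x$-monotone curves, any two of which cross at most $s$ times, or equivalently a sequence of permutations in which every pair of elements switches at most $s$ times. Chan proved that a single level of such an arrangement has $O(n^{2-1/(2s)})$ vertices, while the lower bounds in the literature are $n^{1+o(1)}$ for every fixed $s$. We construct, for all $s$ and all $k\le n/2$, an arrangement whose $k$-level has $\Omega(nk^{1-21/s})$ vertices. The maximum complexity of a level is therefore $n^{2-\Theta(1/s)}$. As a consequence, if the regions of an abstract Voronoi diagram may be disconnected, and any three sites define at most $s+1$ vertices, then the order-$k$ diagram can have $\Omega(nk^{2-21/s})$ vertices, in contrast to the $O(k(n-k))$ bound for connected regions. The construction is explicit and consists of four linear recurrences evaluated along a space-filling order.
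\end{abstract}

\section{Introduction}\label{sec:intro}

The order-$k$ Voronoi diagram of $n$ sites subdivides the plane according to the set of $k$ nearest sites. It is the projection of a level in the arrangement of the distance functions. One may count the vertices of the orders $1,\dots,k$ together, or those of the single order $k$. Random sampling controls the first count in great generality~\cite{CS89,Sha91}. The second count is much more delicate.

For the classical diagrams, a single order is small. Lee~\cite{Lee82} proved the bound $O(k(n-k))$ for points, and Bohler et al.~\cite{BCK15} extended it to Klein's \emph{abstract Voronoi diagrams}~\cite{Kle89}, whose axioms require connected regions. Bae, Oliver, and Papadopoulou~\cite{BOP26} recently showed that the order-$k$ diagram of \emph{colored} abstract sites has at most $4k(n-k)-2n$ vertices. The last two proofs use the circular sequence of permutations that the sites form at infinity. In this sequence every pair switches exactly twice, and both proofs count the switches at the first $k$ positions together.

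Colors, viewed as sites in their own right, do not obey the axioms. Their regions may be disconnected, and two colors may switch more than twice. What survives is a bounded number of intersections: if each color has at most $c$ sites, then two colors switch at most $2c^2$ times, and three colors define at most $2c^3$ trichromatic vertices. Bounded intersection is also the hypothesis behind Davenport--Schinzel theory~\cite{SA95} and abstract Voronoi diagrams with disconnected regions~\cite{BK14}. Does this hypothesis alone force a single order to be small?

For sequences of permutations this is the \emph{$k$-level problem for curves}. Let $\ell_s(n,k)$ be the maximum number of switches at position $k$ in a sequence of permutations of $n$ elements in which each pair switches at most $s$ times. The case $s=1$ is the pseudoline form of the $k$-set problem of Lov\'asz~\cite{Lov71} and Erd\H{o}s et al.~\cite{ELSS73}. Dey~\cite{Dey98} proved the bound $O(nk^{1/3})$ for lines, and Tamaki and Tokuyama~\cite{TT03} extended it to pseudolines. A recent preprint~\cite{OAI26} obtains $O(n^{4/3-\varepsilon})$ for the halving lines of a point set.

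For $s\ge2$, even a subquadratic bound was hard to obtain. Tamaki and Tokuyama~\cite{TT98} gave one for $s=2$, and Chan~\cite{Cha03} gave one for polynomials of fixed degree. Chan~\cite{Cha05} then proved
\[
  \ell_s(n,k)=O\bigl(n^{2-1/(2s)}\bigr)
\]
for every fixed $s$. He later improved the exponent slightly, and reached $O(n^{3/2}\log n)$ for $s=2$~\cite{Cha08}. For algebraic curves of bounded degree, Sharir and Zahl~\cite{SZ17} proved $O(n^{5/3}\operatorname{polylog}n)$, with an exponent that does not depend on the degree.

The lower bounds are far smaller. Klawe, Paterson, and Pippenger~\cite{KPP82} obtained $n\,2^{\Omega(\sqrt{\log n})}$ for pseudolines, and T\'oth~\cite{Tot01} obtained the same bound for lines; see also Nivasch~\cite{Niv08}. We know of no better bound in the literature for any fixed $s$. This left open whether the exponent really tends to $2$ as $s$ grows, or even whether it ever exceeds $1$.

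\subparagraph*{Contribution.}
We show that the exponent tends to $2$, and at the rate given by Chan's upper bound. For all $s\ge1$ and $1\le k\le n/2$ we prove (Theorem~\ref{thm:main})
\[
  \ell_s(n,k)=\Omega\bigl(nk^{1-21/s}\bigr),
\]
with an absolute implied constant. Hence the maximum complexity of a level is $n^{2-\Theta(1/s)}$. Our exponents for some particular values of $s$ are listed below, rounded down.
\[
\begin{array}{c|ccccc}
 s & 13 & 25 & 33 & 53 & 201\\ \hline
 \text{exponent of } n & 1.074 & 1.397 & 1.511 & 1.668 & 1.901
\end{array}
\]
Thus Dey's bound fails for $25$-intersecting curves. For $s\ge53$, a level can be polynomially larger than any level of algebraic curves of bounded degree. For $s\ge\log_2 n$, a single level can have $\Omega(n^2)$ vertices.

We then return to Voronoi diagrams (Theorem~\ref{thm:voronoi}). We construct bisector systems that satisfy all axioms of abstract Voronoi diagrams except the connectivity of regions, in which any three sites define at most $s+1$ vertices, and whose order-$k$ diagram has $\Omega(nk^{2-21/s})$ vertices. For $k=\lfloor n/2\rfloor$ this is $\Omega(n^{3-21/s})$, although all orders together have only $O(sn^3)$ vertices. The bounds of~\cite{BCK15,BOP26} therefore have no counterpart under bounded intersection alone.

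The construction has two ingredients. The first is a traversal of an $a\times a$ grid in Z-order. It gives a level of size $a^2$ with $O(a)$ curves, at the price of $O(\log a)$ crossings per pair. The second is a way to nest such grids, with a linear change of coordinates between consecutive ones, so that each pair of curves pays this price in \emph{only one cell of one generation}. Each generation loses a factor $6$ in the number of curves. Taking $a=2^{\Theta(s)}$ gives the exponent $2-O(1/s)$.

Some of our tools are borrowed. Replacing curves recursively by bundles and adding new curves at each round is the scheme of~\cite{KPP82,Tot01,Niv08}. The Z-order is due to Morton~\cite{Mor66}. Describing a level by a sequence of $k$-element sets is standard; for $s=1$, see Gaetz et al.~\cite{GGJNP}. The upper bound in Proposition~\ref{prop:chan} is Chan's, and we include its proof only for completeness.

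\section{Review on levels and abstract Voronoi diagrams}\label{sec:review}

\subparagraph*{Sequences of permutations.}
A \emph{switch at position $j$} exchanges the elements at positions $j$ and $j+1$ of a permutation. We call a sequence $\Pi=(\pi_0,\dots,\pi_N)$ of permutations of $n$ elements an \emph{$s$-sequence} if
\begin{itemize}
\item[(P1)] consecutive permutations differ by one switch, and
\item[(P2)] each pair of elements switches at most $s$ times.
\end{itemize}
Thus $\ell_s(n,k)$ is the maximum number of switches at position $k$ in an $s$-sequence. Sorting $\pi_N$ back to $\pi_0$ costs at most one more switch per pair. Requiring the sequence to be circular therefore changes $s$ by at most one.

For an element $e$, let $f_e(i)$ be its position in $\pi_i$. Interpolate linearly between consecutive integers, and extend $f_e$ by constants outside $[0,N]$. The graphs of the functions $f_e$ are $x$-monotone curves, and two of them cross exactly when their elements switch. A switch at position $k$ is a crossing with exactly $k-1$ curves below it, so it is a vertex of the $k$-level. Conversely, sweeping a generic arrangement of $x$-monotone curves with at most $s$ crossings per pair yields an $s$-sequence.

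\subparagraph*{Abstract Voronoi diagrams.}
Each pair $p,q$ of sites in a set $S$ has a \emph{bisector} $J(p,q)$, which separates the plane into open \emph{dominance regions} $D(p,q)$ and $D(q,p)$. For $H\subset S$ with $|H|=k$, the order-$k$ region of $H$ is $\bigcap_{p\in H,\,q\notin H}D(p,q)$. The boundaries of these regions form the diagram $\VD_k(S)$. We write $\VR(p,S)$ for the order-$1$ region of $p$. The system is \emph{admissible}~\cite{Kle89,BOP26} if the following hold for every $S'\subseteq S$.
\begin{itemize}
\item[(A1)] The regions $\VR(p,S')$ are non-empty and path-connected.
\item[(A2)] Their closures cover the plane.
\item[(A3)] Every bisector becomes a Jordan curve on the sphere when the point at infinity is added.
\item[(A4)] Two bisectors meet in finitely many points, and cross at each of them.
\end{itemize}
A \emph{vertex of three sites} is a point common to their three bisectors. In an admissible system, three sites have at most two vertices.

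\section{Defining the construction}\label{sec:def}

\subparagraph*{From sets to permutations.}
We specify only which elements lie below the level at each time. Let $(A_t)$ be a sequence of sets, indexed by a finite ordered set of \emph{times}. A time $t$ \emph{separates} two elements if $A_t$ contains exactly one of them. List the separating times in order, and record at each of them which of the two elements belongs to $A_t$. Every change in this record is an \emph{alternation} of the pair.

\begin{lemma}\label{lem:sets}
Let $A_1,\dots,A_T$ be $k$-element subsets of an $n$-element set, with $A_t\ne A_{t+1}$ for all $t$. If every pair of elements has at most $s$ alternations, then $\ell_s(n,k)\ge T-1$.
\end{lemma}
\begin{proof}
Start with the elements in decreasing lexicographic order of their membership vectors, breaking ties arbitrarily. Then $A_1$ occupies the first $k$ positions. Moreover, in each pair that is ever separated, the element that is in the set at the first separating time comes first.

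For $t=2,\dots,T$, repeatedly switch a non-member of $A_t$ with a member of $A_t$ that directly follows it, until $A_t$ occupies the first $k$ positions. In round $t$, a pair switches only if $t$ separates it and the non-member comes first, and then it switches once. By induction, the order of a pair agrees with its latest separating time, or with its first one if none has occurred yet. Hence a pair switches only at its alternations. Each round changes the set in the first $k$ positions, so it contains a switch at position $k$.
\end{proof}

\subparagraph*{Counters.}
A \emph{counter} is an integer-valued function $u$ of time, and its \emph{range} is $\max u-\min u$. For every integer $b$ with $\min u<b\le\max u$, the counter gives an element $(u,b)$, which belongs to $A_t$ if and only if $u(t)\ge b$. The number of these elements is the range of $u$, and $u(t)-\min u$ of them belong to $A_t$. A counter of \emph{multiplicity} $M$ gives $M$ copies of each element.

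Two elements of the same counter have no alternation. If a family of counters has a constant sum, taking multiplicities into account, then all sets $A_t$ have the same size.

\subparagraph*{The Z-order.}
Let $a$ be a power of two, and let $\Grid_a=\{0,\dots,a-1\}^2$, with coordinates $(p,q)$. We split $\Grid_a$ recursively into \emph{blocks}, starting from the whole grid.
\begin{itemize}
\item A \emph{square} of side $2H$ is split into its lower half (smaller $q$) and its upper half.
\item Each of these halves is a \emph{rectangle} of width $2H$ and height $H$. It is split into its left half (smaller $p$) and its right half, which are squares of side $H$.
\end{itemize}
In both cases the half named first precedes the other one. This defines a linear order on $\Grid_a$, the \emph{Z-order}, in which every block is an interval. By considering the split that separates two points, we see that
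\begin{equation}\label{eq:dominance}
  p\ge p' \text{ and } q\ge q' \quad\Longrightarrow\quad (p,q)\succeq(p',q').
\end{equation}

\subparagraph*{The four recurrences.}
Fix integers $r,h\ge1$ and $r_1,\dots,r_h\in\{1,\dots,r\}$. Put $a_j=2^{r_j}$ and $R=r_1+\dots+r_h$. The set of times is
\[
  \Times=\Grid_{a_1}\times\dots\times\Grid_{a_h},
\]
ordered lexicographically, with the Z-order in each factor. It has $4^R$ members. The $j$-th component $(p_j,q_j)$ of a time $t$ is its $j$-th \emph{digit}, and $t|_j$ denotes the sequence of its first $j$ digits. Set $P_0=Q_0=0$, and for $1\le j\le h$ define the following functions of $t|_j$:
\begin{equation}\label{eq:rec}
\begin{aligned}
 P_j&=a_j\,(2P_{j-1}-Q_{j-1})+p_j, &\qquad V_j&=3a_j\,P_{j-1}+p_j+2q_j,\\
 Q_j&=a_j\,(2Q_{j-1}-P_{j-1})+q_j, &\qquad W_j&=3a_j\,Q_{j-1}+2p_j+q_j.
\end{aligned}
\end{equation}
Let $M_j=\prod_{i=j+1}^{h}6a_i$ for $0\le j\le h$. Our counters are:
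\begin{itemize}
\item for $1\le j\le h$, the counters $V_j$ and $-W_j$ of \emph{generation} $j$, each with multiplicity $M_j$;
\item the counters $P_h$ and $-Q_h$ of generation $h+1$, each with multiplicity $1$.
\end{itemize}
From now on, $(A_t)_{t\in\Times}$ is the sequence of sets that these counters define.

Informally, the elements of $P_h$ and $-Q_h$ form a grid of curves, and the level visits $4^R$ different cells of this grid. The $j$-th digit changes the number of grid curves below the level, and the counters of generation $j$ cancel this change.

\begin{lemma}\label{lem:size}
The sets $A_t$ all have the same size, and there are at most $2\cdot6^h\,2^R$ elements.
\end{lemma}
\begin{proof}
The digits cancel in the sum
\[
  (P_j-Q_j)+(V_j-W_j)=6a_j\,(P_{j-1}-Q_{j-1}).
\]
Multiply this identity by $M_j$ and sum over $j$. Since $6a_jM_j=M_{j-1}$, the sum telescopes to
\[
  P_h-Q_h+\sum_{j=1}^h M_j\,(V_j-W_j)=0 .
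\]
Thus the counters have a constant sum.

Let $N_j=\prod_{i=1}^{j}3a_i$, with $N_0=1$. By induction, each of $P_j,Q_j,V_j,W_j$ has range at most $3a_j(N_{j-1}-1)+3(a_j-1)\le N_j-1$. Since $M_jN_j=M_0/2^j$, the number of elements is at most
\[
  2N_h+2\sum_{j=1}^hM_jN_j=2M_0\Bigl(2^{-h}+\sum_{j=1}^h2^{-j}\Bigr)=2M_0=2\cdot 6^h\,2^R.\qedhere
\]
\end{proof}

The next two lemmas compare two times $t$ and $t'$. For a function $f$ of time, we write $\Delta f=f(t)-f(t')$. Note that $|\Delta p_j|,|\Delta q_j|\le a_j-1$. The first lemma concerns differences $\Delta P_j,\Delta Q_j$ of the same sign, and the second concerns differences of opposite signs.

\begin{lemma}\label{lem:order}
Let $0\le j\le h$. If $\Delta P_j\ge0$ and $\Delta Q_j\ge0$, then $t|_j\succeq t'|_j$. In particular, the sets $A_t$ are pairwise distinct.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. From $\Delta P_j\ge0$ and $\Delta p_j<a_j$, the integer $X=2\Delta P_{j-1}-\Delta Q_{j-1}$ is nonnegative. Likewise $Y=2\Delta Q_{j-1}-\Delta P_{j-1}\ge0$. Hence $\Delta P_{j-1}=(2X+Y)/3$ and $\Delta Q_{j-1}=(X+2Y)/3$ are nonnegative, and $t|_{j-1}\succeq t'|_{j-1}$. If these prefixes differ, we are done. Otherwise $\Delta p_j=\Delta P_j\ge0$ and $\Delta q_j=\Delta Q_j\ge0$, and~\eqref{eq:dominance} applies.

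If $A_t=A_{t'}$, then $\Delta P_h=\Delta Q_h=0$. Applying the first claim in both directions gives $t=t'$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $0\le j\le h$.
\begin{itemize}
\item[(a)] If $j<h$ and $\Delta P_j\ge0\ge\Delta Q_j$, and these differences are not both zero, then $\Delta P_{j+1}>0>\Delta Q_{j+1}$.
\item[(b)] If $\Delta P_j>0>\Delta Q_j$, then $\Delta w>0$ for every counter $w$ of generation greater than $j$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a) we have $2\Delta P_j-\Delta Q_j\ge1$, so $\Delta P_{j+1}\ge a_{j+1}-(a_{j+1}-1)>0$. Symmetrically, $\Delta Q_{j+1}<0$.

In (b), repeated use of (a) gives $\Delta P_i>0>\Delta Q_i$ for all $j\le i\le h$. The case $i=h$ settles the counters $P_h$ and $-Q_h$. For $j\le i<h$ we get $\Delta V_{i+1}\ge3a_{i+1}-3(a_{i+1}-1)>0$, and symmetrically $\Delta W_{i+1}<0$.
\end{proof}

\section{Combinatorial complexity}\label{sec:complexity}

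The main property of the construction is that the number of alternations does not depend on the number $h$ of generations. We prove it in Section~\ref{sec:alt}.

\begin{lemma}\label{lem:alt}
Every pair of elements has at most $4r+1$ alternations in $(A_t)_{t\in\Times}$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $1\le k\le n/2$. If $r\ge1$ and $s\ge4r+1$, then
\[
  \ell_s(n,k)\ \ge\ \frac{n\,k^{\alpha_r-1}}{2304},
  \qquad\text{where}\quad \alpha_r=\frac{2r}{r+\log_26}.
\]
Consequently, $\ell_s(n,k)\ge n\,k^{1-21/s}/2304$ for every $s\ge1$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:sets}, applied to the sets $\{1,\dots,k-1\}\cup\{i\}$ for $i=k,\dots,n$, gives $\ell_1(n,k)\ge n-k\ge n/2$. This proves both claims for $k<24$, and the second claim for $s\le4$.

Let $k\ge24$, and let $R\ge1$ be the largest integer with $2\cdot6^{\lceil R/r\rceil}2^R\le k$. Write $R$ as a sum of $h=\lceil R/r\rceil$ integers $r_j\in\{1,\dots,r\}$. By Lemmas~\ref{lem:size}, \ref{lem:order}, and~\ref{lem:alt}, we obtain $4^R$ distinct sets of a common size $k_0$ on at most $k$ elements, with at most $4r+1$ alternations per pair. Here $1\le k_0\le k$. The maximality of $R$ and the inequality $\lceil (R+1)/r\rceil\le R/r+1$ give
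\[
  k<2\cdot6^{R/r+1}\,2^{R+1}=24\cdot(4^R)^{1/\alpha_r}.
\]
Since $\alpha_r<2$, it follows that $4^R-1\ge\frac34(k/24)^{\alpha_r}\ge k^{\alpha_r}/768$.

Take $c=\lfloor n/k\rfloor-1\ge n/(3k)$ copies of this sequence on disjoint ground sets, and concatenate them. Add $k-k_0$ further elements that belong to every set. This uses at most $n$ elements, and the remaining ones belong to no set. All sets now have size $k$, and they are distinct. Two elements of different copies have at most one alternation. An element that belongs to all sets, or to none, has no alternation with any other. Lemma~\ref{lem:sets} now yields
\[
  \ell_s(n,k)\ge c\,(4^R-1)\ge\frac{n}{3k}\cdot\frac{k^{\alpha_r}}{768}.
\]

For the second claim with $s\ge5$, take $r=\lfloor(s-1)/4\rfloor\ge(s-4)/4$. Then
\[
  2-\alpha_r=\frac{2\log_26}{r+\log_26}\le\frac{8\log_26}{s-4+4\log_26}<\frac{21}{s}.\qedhere
\]
\end{proof}

\subparagraph*{The matching upper bound.}
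We recall Chan's argument in the language of switches.

\begin{proposition}[Chan~\cite{Cha05}]\label{prop:chan}
Let $k\le n/2$. If an $s$-sequence has $B$ switches at positions $1,\dots,2k-1$ in total, then it has at most $k^{-1/(2s)}(B+k^2)$ switches at position $k$.
\end{proposition}
\begin{proof}
For $1\le i\le k$, consider the band of the $2i$ positions $k-i+1,\dots,k+i$, and let $B_i$ count the switches with both elements in the band. Then $B_1$ is the number to be bounded, and $B_k=B$. For $i<k$, an element enters the band exactly $B_{i+1}-B_i$ times. So at most $(2i-1)(i+B_{i+1}-B_i)$ pairs are ever together in the band. Each of them switches at most $s$ times, hence $B_i\le(2si-1)(i+B_{i+1}-B_i)$. This rearranges to
\[
  B_i\le\Bigl(1-\frac1{2si}\Bigr)(B_{i+1}+i)\le\Bigl(\frac{i}{i+1}\Bigr)^{1/(2s)}(B_{i+1}+i).
\]
Iterating gives $B_1\le k^{-1/(2s)}B+\sum_{i<k}i\,(i+1)^{-1/(2s)}\le k^{-1/(2s)}(B+k^2)$.
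\end{proof}

Trivially $B\le s\binom n2$. For fixed $s$, Sharir~\cite{Sha91} proved $B=O(k^2\lambda_s(n/k))$, where $\lambda_s$ is the almost linear Davenport--Schinzel function. Any position can be made the middle one by adding at most $n$ elements that never move. We obtain the following.

\begin{corollary}\label{cor:tight}
For every fixed $s\ge1$, the quantity $\max_k\ell_s(n,k)$ is $\Omega(n^{2-21/s})$ and $O(n^{2-1/(2s)})$. More generally, for $k\le n/2$, the quantity $\ell_s(n,k)$ is $\Omega(nk^{1-21/s})$ and $O\bigl(\lambda_s(n/k)\,k^{2-1/(2s)}\bigr)$.
\end{corollary}

\section{Bounding the alternations -- Proving Lemma~\ref{lem:alt}}\label{sec:alt}

Let $F$ and $G$ be disjoint subsets of a linearly ordered set. A \emph{descent} of $(F,G)$ is a pair of consecutive members of $F\cup G$ of which the earlier is in $F$ and the later is in $G$. If there are at most $d$ descents, then a scan of $F\cup G$ passes from one set to the other at most $2d+1$ times. We first count descents in a single grid, and then reduce the general case to this one.

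\subsection{Descents in the Z-order}

\begin{lemma}\label{lem:z}
Let $a=2^\rho$, and let $(f,g)$ be one of the pairs of linear forms
\[
  (q,\ p+2q),\qquad (p+2q,\ 2p+q),\qquad (2p+q,\ p).
\]
Let $F,G\subseteq\Grid_a$ be disjoint, with $f(z)\ge f(z')$ and $g(z)\ge g(z')$ for all $z\in F$ and $z'\in G$. Then $(F,G)$ has at most $2\rho$ descents in the Z-order.
\end{lemma}
\begin{proof}
Charge each descent to the block whose split separates its two points. A charged block has a point of $F$ in its first half and a point of $G$ in its second half. A block is charged at most once, because the descent must consist of the last point of $F\cup G$ in the first half and the first such point in the second half.

Fix one of the $\rho$ values $H=1,2,4,\dots,a/2$. We show that at most two blocks are charged among the $2H\times H$ rectangles and the $2H\times2H$ squares.

Let $\varphi=\lambda p+\mu q$ be $f$ or $g$. Consider two charged blocks of the same shape, possibly equal, with lower left corners $o$ and $o+\delta$. Take $z\in F$ in the first half of the first block, and $z'\in G$ in the second half of the second block. For rectangles,
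\[
  0\le\varphi(z)-\varphi(z')\le(\lambda+\mu)(H-1)-\lambda H-\varphi(\delta)<\mu H-\varphi(\delta).
\]
For squares,
\[
  0\le\varphi(z)-\varphi(z')\le\lambda(2H-1)+\mu(H-1)-\mu H-\varphi(\delta)<2\lambda H-\varphi(\delta).
\]
Exchanging the two blocks, we get $|\varphi(\delta)|<\mu H$ for rectangles and $|\varphi(\delta)|<2\lambda H$ for squares. Now $\delta=(2Hi,Hj)$ for rectangles and $\delta=(2Hi,2Hj)$ for squares, with integers $i,j$. The resulting conditions are as follows, where ``none'' means that even $\delta=0$ is excluded, so no block of that shape is charged.
\[
\begin{array}{c|cccc}
 \varphi & q & p+2q & 2p+q & p\\ \hline
 \text{rectangles} & j=0 & i+j=0 & 4i+j=0 & \text{none}\\
 \text{squares} & \text{none} & i+2j=0 & |2i+j|\le1 & i=0
\end{array}
\]
For the pair $(q,\,p+2q)$, at most one rectangle and no square is charged. For $(p+2q,\,2p+q)$, the conditions force $i=j=0$ in both rows, so at most one rectangle and one square are charged. For $(2p+q,\,p)$, no rectangle is charged. Any two charged squares then lie in the same column and are equal or adjacent, so there are at most two of them.
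\end{proof}

\subsection{Deriving the bound}

Fix elements $e,e'$ of two different counters $u,w$, named so that the generation of $u$ is at most that of $w$. The times that separate $e$ and $e'$ form two sets $F$ and $G$, according to which element is in $A_t$. It suffices to show that, for a suitable naming of these sets, $(F,G)$ has at most $2r$ descents.

Throughout, $\Delta$ refers to an arbitrary pair $t\in F$, $t'\in G$. By the definition of the elements, $\Delta u$ and $\Delta w$ are nonzero and have opposite signs. These signs do not depend on the pair $t,t'$, and we may choose the sign of $\Delta u$ by exchanging the names $F$ and $G$.

If the two counters are $P_h$ and $-Q_h$, choose the names so that $\Delta P_h>0$ and $\Delta Q_h>0$. By Lemma~\ref{lem:order}, all of $F$ comes after all of $G$, and there is no descent. Otherwise $u$ has a generation $j\le h$, and we are in one of three cases.
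\begin{itemize}
\item[(C1)] $u=V_j$ and $w$ has generation greater than $j$. We arrange that $\Delta V_j>0$ and $\Delta w<0$.
\item[(C2)] The counters are $V_j$ and $-W_j$. We arrange that $\Delta V_j>0$ and $\Delta W_j>0$.
\item[(C3)] $u=-W_j$ and $w$ has generation greater than $j$. We arrange that $\Delta W_j>0$ and $\Delta w>0$.
\end{itemize}

\subparagraph*{All descents share their first $j-1$ digits.}
We claim that in each case
\begin{equation}\label{eq:coarse}
  \Delta P_{j-1}\ge0\quad\text{and}\quad\Delta Q_{j-1}\ge0 .
\end{equation}
The digit terms of $V_j$ and $W_j$ lie between $0$ and $3(a_j-1)$. So $\Delta V_j>0$ implies $\Delta P_{j-1}\ge0$, and $\Delta W_j>0$ implies $\Delta Q_{j-1}\ge0$. This settles (C2).

In (C1), suppose that $\Delta Q_{j-1}<0$. Lemma~\ref{lem:spread}(a) gives $\Delta P_j>0>\Delta Q_j$, and Lemma~\ref{lem:spread}(b) gives $\Delta w>0$, a contradiction. In (C3), suppose that $\Delta P_{j-1}<0$. The same argument with $t$ and $t'$ exchanged gives $\Delta w<0$, again a contradiction. This proves~\eqref{eq:coarse}.

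By Lemma~\ref{lem:order}, we have $t|_{j-1}\succeq t'|_{j-1}$ for all $t\in F$ and $t'\in G$. Hence the two times of a descent have the same prefix of length $j-1$. Moreover, at most one prefix of this length occurs in both $F$ and $G$, since each of two such prefixes would be at least as late as the other. So all descents have a common prefix $\sigma$.

\subparagraph*{Descents within the common prefix.}
Let $F_0,G_0\subseteq\Grid_{a_j}$ be the sets of $j$-th digits of the times in $F$ and in $G$, respectively, that begin with $\sigma$. These sets are disjoint, because $u$ depends only on the first $j$ digits and $\Delta u\ne0$. Times with prefix $\sigma$ are ordered first by their $j$-th digit. Therefore the descents of $(F,G)$ correspond one-to-one to the descents of $(F_0,G_0)$ in the Z-order.

For $t\in F$ and $t'\in G$ that begin with $\sigma$, the recurrences~\eqref{eq:rec} give
\[
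  \Delta P_j=\Delta p_j,\quad \Delta Q_j=\Delta q_j,\quad
  \Delta V_j=\Delta p_j+2\Delta q_j,\quad \Delta W_j=2\Delta p_j+\Delta q_j .
\]
We check the hypothesis of Lemma~\ref{lem:z} in each case.
\begin{itemize}
\item In (C1), $\Delta p_j+2\Delta q_j>0$. If $\Delta q_j<0$, then $\Delta p_j>0$, and Lemma~\ref{lem:spread}(b) gives $\Delta w>0$, a contradiction. So $\Delta q_j\ge0$, and the hypothesis holds for $(q,\,p+2q)$.
\item In (C2), the hypothesis holds for $(p+2q,\,2p+q)$.
\item In (C3), $2\Delta p_j+\Delta q_j>0$. If $\Delta p_j<0$, then $\Delta q_j>0$, and Lemma~\ref{lem:spread}(b) with $t$ and $t'$ exchanged gives $\Delta w<0$, a contradiction. So $\Delta p_j\ge0$, and the hypothesis holds for $(2p+q,\,p)$.
\end{itemize}
Thus there are at most $2r_j\le2r$ descents, and at most $4r+1$ alternations. This completes the proofs of Lemma~\ref{lem:alt} and Theorem~\ref{thm:main}.\qed

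\section{Abstract Voronoi diagrams with disconnected regions}\label{sec:voronoi}

We now lift the curves to distance functions in the plane. Each of $\Theta(k)$ auxiliary sites will sweep once through the level and create a Voronoi vertex at every switch.

\begin{theorem}\label{thm:voronoi}
For $s\ge1$ and $2\le k\le n/2$, there is a system of bisecting curves for a set $S$ of $n$ sites with the following properties.
\begin{itemize}
\item[(i)] It satisfies (A2)--(A4), and $\VR(p,S')$ is non-empty for all $p\in S'\subseteq S$.
\item[(ii)] Any three sites have at most $s+1$ vertices.
\item[(iii)] The diagram $\VD_k(S)$ has $\Omega(nk^{2-21/s})$ vertices, with an absolute implied constant.
\end{itemize}
\end{theorem}
\begin{proof}
Let $d=\lfloor k/2\rfloor$, $k_0=k-d$, and $n_0=n-2d$. Then $k/2\le k_0\le n_0/2$ and $n_0\ge n/2$. By Theorem~\ref{thm:main}, there is an $s$-sequence on the \emph{main} sites $1,\dots,n_0$ with $m=\Omega(nk^{1-21/s})$ switches at position $k_0$.

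The sites $n,n-1,\dots,n_0+1$, in this order, are called alternately \emph{upper} and \emph{lower}, starting with an upper one. In every permutation, put the $d$ lower sites before the main sites and the $d$ upper sites after them, in a fixed order. Then append a final phase in which the sites, taken in their current order, are moved to the first position one after another. In this phase every pair switches once, and every site is first at some moment. Let $f_1,\dots,f_n$ be the functions that Section~\ref{sec:review} associates with the resulting $(s+1)$-sequence.

For a large number $K$, put $c_i=-K^i$ if $i$ is an upper site, and $c_i=K^i$ otherwise. Define
\[
  \delta_i(x,y)=f_i(x)+c_i\,y,\qquad D(i,j)=\{\delta_i<\delta_j\}.
\]
The bisector $J(i,j)$ is the graph of the continuous function $y=(f_i(x)-f_j(x))/(c_j-c_i)$, which gives (A3). Points on no bisector are dense and have a unique nearest site, which gives (A2). Each site is the unique nearest one at some point of the line $y=0$, so all regions are non-empty.

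\emph{Vertices of three sites.} For $i<j<l$, the vertices of these three sites correspond to the zeros of
\[
  \phi=(f_j-f_i)-\frac{c_j-c_i}{c_l-c_i}\,(f_l-f_i).
\]
The fraction tends to $0$ as $K\to\infty$. For large $K$, the function $\phi$ therefore has the same nonzero sign as $f_j-f_i$ at every integer. It is linear between consecutive integers. So it has one zero in each unit interval in which $f_i$ and $f_j$ cross, and no other zero. This proves (ii). At each zero we have $\phi'\ne0$, so the gradients of $\delta_i,\delta_j,\delta_l$ are affinely independent at the vertex.

\emph{Vertices of order $k$.} Take one of the $m$ switches. Let $i<j$ be its sites, and let $x_0$ be the abscissa of the crossing. Let $l$ be an upper or lower site, and let $v=(x,y)$ be the vertex of $i,j,l$ in the unit interval containing $x_0$. As $K\to\infty$, we have $x\to x_0$ and
\[
  c_l\,y\to f_i(x_0)-f_l(x_0).
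\]
This limit is nonzero and has the sign of $c_l$. Hence $y$ is positive and of order $K^{-l}$. It follows that $\delta_e(v)\to f_e(x_0)$ for $e<l$, while for $e>l$ the value $\delta_e(v)$ tends to $\pm\infty$ according to the sign of $c_e$.

For large $K$, the sites strictly nearer to $v$ than $i,j,l$ are therefore:
\begin{itemize}
\item the $k_0-1$ main sites below the crossing;
\item the upper sites $e>l$ and the lower sites $e<l$.
\end{itemize}
Since upper and lower sites alternate, the second group has exactly $d$ members. Thus exactly $k-1$ sites are nearer than $i,j,l$, and all other sites are strictly farther. By affine independence, each of $i,j,l$ is the $k$-th nearest site in a sector at $v$. So $v$ is a vertex of $\VD_k(S)$. Different choices of the switch and of $l$ give different vertices, for a total of $2dm=\Omega(nk^{2-21/s})$.

Finally, fix $K$ large enough for all of these finitely many conditions, and perturb generically the values of the $f_i$ at the integers of $[0,N]$, where $N$ is the length of the sequence. The conditions above are strict inequalities and persist. Any two bisectors now have different heights at every integer abscissa, which gives (A4).
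\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the largest possible level of $n$ curves with at most $s$ crossings per pair has $n^{2-\Theta(1/s)}$ vertices. Under bounded intersection alone, a single level can thus be almost as large as the whole arrangement. The same holds for a single order of an abstract Voronoi diagram whose regions may be disconnected.

The constant in the exponent remains open. For large $s$, the gap between the exponent and $2$ lies between $1/(2s)$ and $21/s$. Is it asymptotic to $c/s$ for some constant $c$?

Our bound is superlinear only for $s\ge13$. In particular, it says nothing new about circular sequences in which every pair switches exactly twice. There, the switches at position $k$ are the unbounded edges of the order-$k$ diagram of an admissible system~\cite{BCK15}, and their number is $O(n^{3/2}\log n)$~\cite{Cha08}. What is the least $s$ for which a level can have $n^{4/3+\varepsilon}$ vertices? Theorem~\ref{thm:main} shows that it is at most $25$, and by~\cite{TT03} it is at least $2$.

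\end{document}
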